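\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convergence of Monte Carlo Tree Search with Exp3 Selection\\ in Simultaneous Move Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In zero-sum games with simultaneous moves, Monte Carlo tree search (SM-MCTS) runs a separate bandit algorithm at every node on the raw payoffs of simulations. Kovařík and Lisý showed that Hannan consistency of these algorithms does not imply convergence to equilibrium. Their positive results either average the payoffs or assume a property, unbiased payoff observations, which they could test but not prove. We show that Exp3 with a suitable decreasing learning rate, the same at all nodes, needs neither device. In every game, its current strategies converge almost surely to a subgame-perfect equilibrium, at a polynomial rate whose exponent does not depend on the depth. We also answer their question on how the error of $\epsilon$-Hannan consistent selection depends on the depth. With unbiased payoff observations it is linear, which improves their exponential bound. With averaging it is exponential in the worst case, so their quadratic bound does not hold.
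\end{abstract}

\section{Introduction}

Two Hannan consistent (HC) players who repeat a zero-sum matrix game approach a Nash equilibrium on average. SM-MCTS carries this idea to a tree of matrix games. It puts one bandit algorithm per player at each node and updates it with the payoff of each simulation that passes through.

The difficulty is that a node's payoffs come from children which are themselves learning. Kovařík and Lisý \cite{KL} built an HC algorithm which synchronizes with the oscillations of a child and never approaches equilibrium. They offered two remedies for $\epsilon$-HC selection in games of depth $D$. For SM-MCTS-A, a variant with averaged feedback, their Theorem 5.4 states convergence to a $2D(D+1)\epsilon$-equilibrium. For SM-MCTS itself, their Theorem 5.12 gives a $(12(2^D-1)-8D)\epsilon$-equilibrium if the selection has \emph{unbiased payoff observations} (UPO).

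They left open whether the usual HC algorithms are UPO, whether slowly changing strategies suffice for convergence, how fast the convergence is, and whether the two constants can be made linear in $D$ (their Problem 5.17). We know of no later proof that unmodified SM-MCTS converges with any HC algorithm. Recent guarantees for simultaneous-move search still use averaged feedback \cite{BS}.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, removes both the averaging and the UPO hypothesis for Exp3 with learning rate $t^{b-1}$ and exploration $t^{-\beta}$, where $0<2b\le\beta<1/2$. In every game, SM-MCTS then converges almost surely to an exact subgame-perfect equilibrium. After $t$ visits of a node, its current strategies are within $t^{-b+o(1)}$ of their limit and its value estimate is within $t^{-2b+o(1)}$. The latter exponent can be arbitrarily close to the Monte Carlo exponent $1/2$. UPO becomes a consequence. With constant exploration $\gamma$, the worst-case limiting error is exactly $1-(1-\gamma)^D$.

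Theorem~\ref{thm:slow} shows that this does not extend to all HC algorithms whose strategies change as slowly as those of Exp3.

For general $\epsilon$-HC selection, Theorem~\ref{thm:upo} lowers the constant under UPO to $4D-2$, and no constant below $D$ is possible. Theorem~\ref{thm:avg} shows that the best constant for SM-MCTS-A lies between $2^{D-3}$ and $3^D+2D-1$. This corrects Theorem 5.4 of \cite{KL} and answers the question of linearity for both algorithms.

We do not settle the convergence of Exp3 with a \emph{constant} learning rate, or of regret matching.

\subsection{Article outline}

Sections~\ref{sec:back} and~\ref{sec:mab} introduce the algorithms and notation. Section~\ref{sec:slow} gives the counterexample with slow strategies, Section~\ref{sec:conv} the convergence theorem, and Section~\ref{sec:depth} the dependence on depth. Section~\ref{sec:concl} summarizes the results. Two technical lemmas are proved in the appendix.

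\section{Background}\label{sec:back}

\subsection{Simultaneous move games}

A game is a finite tree of depth $D$. At an inner node $h$ the players simultaneously choose actions $i,j$, and play moves to the child $h_{ij}$. A leaf pays $x\in[0,1]$ to player 1 and $1-x$ to player 2. The subgame at $h$ has depth $d_h$ and value $v^h$, and $u^h(\sigma)$ is player 1's expected payoff in it.

A profile is an \emph{$\epsilon$-equilibrium} if neither player gains more than $\epsilon$ by deviating. It is \emph{subgame-perfect} if this holds in every subgame. With $br$ denoting a best response, put
\[ \mathrm{gap}^h(\sigma)=u^h(br,\sigma_2)-u^h(\sigma_1,br). \]
A profile with gap at most $\epsilon$ is an $\epsilon$-equilibrium, and an $\epsilon$-equilibrium has gap at most $2\epsilon$.

\subsection{SM-MCTS and SM-MCTS-A}

Each player has an independent instance of one bandit algorithm at each inner node. An instance knows only its number of actions $K$, its own choices and its own feedback. In one iteration the instances select a path from the root to a leaf.

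In SM-MCTS, the feedback along the path is the leaf's payoff. Let $g^h$ be the average of the leaf payoffs of all iterations through $h$. In SM-MCTS-A, the feedback at $h$ is $g^{h_{ij}}$, where $(i,j)$ is the selected joint action. Player 2 always receives one minus the feedback of player 1.

As in \cite{KL}, we take the tree to be in memory from the start. Building it adds one rollout per node, which affects none of our estimates.

\subsection{Hannan consistency and Exp3}

At its $t$-th call, a bandit algorithm selects $i(t)$ and observes one coordinate of a reward vector $x(t)\in[0,1]^K$, which may depend on the past. Its regret is $R(t)=\max_i\sum_{s\le t}(x_i(s)-x_{i(s)}(s))$. It is \emph{$\epsilon$-HC} if $\limsup R(t)/t\le\epsilon$ almost surely (a.s.) against every adversary, and HC if $\epsilon=0$. It has \emph{guaranteed exploration} if, in every game, every joint action at every node is a.s.\ played infinitely often.

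We use Exp3 \cite{Auer} with learning rate $1/\lambda_t$, where $\lambda_t=t^{1-b}$. It samples $i(t)$ from
\[
p_t=(1-\gamma_t)\mu_t+\frac{\gamma_t}K,\qquad
\mu_t(i)\propto\exp\Big(\frac1{\lambda_t}\sum_{s<t}\hat x_s(i)\Big),\qquad
\hat x_s(i)=\frac{x_i(s)\mathbf 1[i(s)=i]}{p_s(i)}.
\]
We call two kinds of parameters \emph{admissible}:
\begin{itemize}
\item[(V)] vanishing exploration: $\gamma_t=t^{-\beta}$ and $0<2b\le\beta<1/2$; here we put $\gamma=0$;
\item[(C)] constant exploration: $\gamma_t=\gamma\in(0,1)$ and $0<b\le1/4$; here we put $\beta=0$.
\end{itemize}
In both cases
\begin{equation}\label{eq:adm}
b\le\tfrac14,\quad \beta<\tfrac12,\quad 1/p_t(i)=O(t^\beta),\quad \mu_t(i)=O(p_t(i)),\quad |\gamma_t-\gamma|\le t^{-2b}.
\end{equation}

Let $\psi(z)=\sum_a z_a\log z_a$, $\KL(y,z)=\sum_a y_a\log(y_a/z_a)$ and $\tau_t=\lambda_{t+1}-\lambda_t$. The next lemma is a version of the standard estimate for dual averaging \cite{Nes}. It is proved in Appendix~\ref{app:step}.

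\begin{lemma}\label{lem:step}
Admissible Exp3 is $\gamma$-HC, and $\|p_{t+1}-p_t\|=O(t^{b+\beta-1})$. There are $U_t\ge0$ with bounded expectations such that, for all large $t$ and every distribution $y$,
\[
\lambda_{t+1}\KL(y,\mu_{t+1})\le\lambda_t\KL(y,\mu_t)+\tau_t\big(\psi(y)-\psi(\mu_t)\big)+\ip{\mu_t-y}{\hat x_t}+U_t/\lambda_t .
\]
\end{lemma}

\subsection{Relation to last-iterate learning in Markov games}

Convergence of the current strategies under bandit feedback is known for explicitly regularized algorithms. Cai et al.\ \cite{Cai} obtained polynomial rates in matrix and Markov games. With the log-barrier, the rate $\tilde O(t^{-1/4})$ holds in matrix games \cite{F2} and in Markov games with bounded hitting times \cite{Zhang}. These Markov game algorithms learn from maintained value estimates, which SM-MCTS does not have. For trees without an opponent, Hou \cite{Hou} handles end-to-end bandit feedback with a modified Exp3.

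Fiegel et al.\ \cite{F1} proved a lower bound of order $t^{-1/4}$ that is uniform over matrix games. Our rates are almost sure and have game-dependent constants, so they are not directly comparable with these uniform bounds. The same authors note that equilibria on the boundary of the simplex obstruct the analysis of vanishing entropic regularization. Lemma~\ref{lem:path} overcomes that obstacle in our setting. Like \cite{Zhang}, we compare the play with a reference trajectory.

\section{The Bandit Problem at a Node}\label{sec:mab}

Fix a node $h$ and let $t$ count its visits. Let $t_i$, $t_j$ and $t_{ij}$ count the uses of its actions and joint actions. The empirical frequencies $\hat\sigma$ at $h$ are $t_i/t$ and $t_j/t$.

Let $x_{ij}(t)$ be the feedback that a fresh simulation from $h_{ij}$, in its current state, would produce at the $t$-th visit of $h$. Only the selected simulation is executed, and the other children stay unchanged. Player 1 faces the reward vector $(x_{ij(t)}(t))_i$. The visits of a child form an initial segment of a run of the search on that child's subgame alone.

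Put $\tilde x_{ij}(t)=t_j^{-1}\sum_{s\le t,\,j(s)=j}x_{ij}(s)$. An algorithm is \emph{$\delta$-UPO} if, in SM-MCTS, for every game, node and $(i,j)$,
\begin{equation}\label{eq:upo}
\limsup|\tilde x_{ij}(t)-g^{h_{ij}}|\le\delta\quad\text{a.s.}
\end{equation}
along the visits at which $(i,j)$ is played. This restates Definition 5.11 of \cite{KL}. Exchanging the players gives the same property for player 2.

We write $X_t\preceq t^c$ if a.s.\ $|X_t|=O(t^{c+\delta})$ for every $\delta>0$. We use three standard facts \cite[Chapter 2]{HH}.
\begin{itemize}
\item[(P1)] If the conditional variances of martingale differences $\Delta_t$ have partial sums $\preceq T^{2c}$, where $c\ge0$, then $\sum_{t\le T}\Delta_t\preceq T^c$.
\item[(P2)] A series of adapted $[0,1]$-valued variables a.s.\ converges exactly when the series of their conditional means does.
\item[(P3)] If $U_t\ge0$ have bounded expectations, then $\sum_{t\le T}U_t/\lambda_t\preceq T^b$.
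\end{itemize}
Fact (P1) follows from martingale convergence for $\sum\Delta_t/t^{c+\delta}$ and Kronecker's lemma. Fact (P2) is Lévy's extension of the Borel--Cantelli lemma. Fact (P3) holds because $\sum U_t/t^{1+\delta}$ has finite mean.

By (P2), action probabilities of order at least $t^{-\beta}$, with $\beta<1/2$, guarantee exploration.

\section{Insufficiency of Slowly Changing Strategies}\label{sec:slow}

Section 4.3 of \cite{KL} conjectures that HC selection converges when its strategies change slowly enough, as those of Exp3 do. No speed limit of order $t^{\delta-1}$ suffices.

\begin{theorem}\label{thm:slow}
For every $\delta>0$ there are a game of depth $2$ and an HC algorithm with guaranteed exploration, whose strategy a.s.\ changes by $O(t^{\delta-1})$ at call $t$, with the following property. With probability at least $0.99$, the empirical frequencies of SM-MCTS converge to a profile from which player 1 gains $1/16$ by deviating.
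\end{theorem}

\subsection{Simplifying remarks}

We follow an idea of \cite[Section 4]{KL}: prescribe the play, and guard it by a test. Fix parameters of type (V). A \emph{script} gives an instance a distribution over actions, depending only on its own past actions. In the \emph{scripted run}, each instance plays uniformly with probability $t^{-\beta}$ and follows its script otherwise.

We always pad the game so that all instances have different numbers of actions. An added action ends the game with payoff $0$ to its user, or $1/2$ if both players use one. Scripts never select such actions. Padding changes no subgame value and none of the limits computed below.

\begin{lemma}\label{lem:script}
Suppose that in the scripted run of SM-MCTS or SM-MCTS-A, a.s.\ every instance has $\limsup R(t)/t\le\epsilon$. Then there is an $\epsilon$-HC algorithm with guaranteed exploration whose run coincides with the scripted run with probability at least $0.99$. If the scripts change by $O(t^{b+\beta-1})$ per call, so do its strategies.
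\end{lemma}

\begin{proof}
Let $\hat R(t)=\max_i\sum_{s\le t}(\hat x_s(i)-x_{i(s)}(s))$, with $\hat x_s$ the importance-weighted estimate. By (P1), $\hat R(t)-R(t)=o(t)$ against every adversary. By Egorov's theorem there is a deterministic $\rho(t)=o(t)$ such that, with probability at least $0.99$, the scripted run has $\hat R(t)\le\epsilon t+\rho(t)$ at all instances and times.

The algorithm identifies its script from $K$, using the uniform script for unfamiliar $K$. It behaves as in the scripted run until this inequality first fails, at time $t_0$ say. It then moves linearly to the uniform strategy during $[t_0,2t_0]$. Afterwards it runs Exp3, with its clock at $2t_0$ and zero initial estimates. If the test never fails, then $\limsup R(t)/t\le\epsilon$. Otherwise Lemma~\ref{lem:step} applies. Every action always has probability at least $t^{-\beta}/K$.
\end{proof}

\subsection{The counterexample}

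\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Choose the parameters so that $\theta=b+\beta\le\delta$. At the root, player 1 chooses between a leaf worth $3/8$ and matching pennies with payoffs $0,1$. At the $n$-th visit of the pennies, the two scripts play heads with probabilities $(1+\sin n^\theta)/2$ and $(1+\cos n^\theta)/2$. The mean payoff is $1/2+S_n/4+o(1)$, where $S_n=\sin(2n^\theta)$.

The averages of $\sin n^\theta$, $\cos n^\theta$ and $S_n$ tend to $0$, and that of $S_n^2$ tends to $1/2$. Hence the frequencies at this node become uniform, its average payoff tends to $1/2$, and its regrets are $o(n)$.

After entering the pennies $n-1$ times, the root script enters with probability $1/(2-S_n)$. The mean waiting time is $2-S_n+o(1)$, so $t=2n+o(n)$ by (P1). The root collects $n/2+3n/8+o(n)=7n/8+o(n)$. The total reward offered by the entering action is
\[ \sum_{l\le n}(2-S_l)\big(\tfrac12+\tfrac14S_l\big)+o(n)=\tfrac78n+o(n), \]
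and the leaf offers less. So the root has regret $o(t)$. The limiting profile earns $7/16$, while always entering earns $1/2$. Apply Lemma~\ref{lem:script} with $\epsilon=0$.
\end{proof}

\section{Convergence of SM-MCTS with Exp3}\label{sec:conv}

We define the limit by backward induction. At a leaf, $v_\gamma^h$ is its payoff. At an inner node let $M=(v_\gamma^{h_{ij}})$. Let $M^\gamma$ be the matrix game obtained from $M$ when each player's action is independently replaced by a uniform one with probability $\gamma$. Let $v_\gamma^h$ be its value and $\mu^*,\nu^*$ its optimal strategies of maximum entropy. Finally, $\sigma^*(h)$ consists of $\mu^*$ and $\nu^*$, each mixed with the uniform strategy with weight $\gamma$. For $\gamma=0$, the profile $\sigma^*$ is a subgame-perfect Nash equilibrium.

\begin{theorem}\label{thm:main}
Run SM-MCTS with admissible Exp3 in any game. Almost surely every node $h$ is visited infinitely often. At its $t$-th visit, the current strategies $(p_t,q_t)$, the empirical frequencies and the average payoff satisfy
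\[
\|(p_t,q_t)-\sigma^*(h)\|\preceq t^{-b},\qquad
\|\hat\sigma(t)-\sigma^*(h)\|\preceq t^{-b},\qquad
g^h(t)-v^h_\gamma\preceq t^{-2b}.
\]
Moreover, admissible Exp3 is $0$-UPO.
\end{theorem}

\begin{corollary}\label{cor:main}
In case (V), SM-MCTS converges to an exact subgame-perfect equilibrium. In case (C), it converges to a subgame-perfect $(1-(1-\gamma)^D)$-equilibrium, and no smaller constant works for all games of depth $D$.
\end{corollary}

\begin{proof}
Only case (C) needs an argument. In each subgame, $\sigma^*$ is an equilibrium among the strategies that explore with probability $\gamma$ at every node. Adding such exploration to a deviation preserves at least the fraction $(1-\gamma)^D$ of its payoff. This gives the bound.

For sharpness, take a one-player chain of $D$ nodes with $K$ actions each. One action continues, the others pay $0$, and completing the chain pays $1$. Then $\sigma^*$ earns $(1-\gamma+\gamma/K)^D$. Let $K\to\infty$.
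\end{proof}

The idea of the proof is as follows. The decreasing learning rate damps the oscillations at a node, and tolerates a payoff error of order $t^{-2b}$ while keeping the strategy error at $t^{-b}$. Near equilibrium, the node's own payoff error is \emph{quadratic} in its strategy error. So the node passes an error of order $t^{-2b}$ to its parent, and nothing is lost in the exponent.

\subsection{The reference path}

Fix a node and write $v=v^h_\gamma$. We regard a pair $z=(\mu,\nu)$ as one vector, indexed by the actions $a$ of both players. A vector is \emph{flat} if it is constant on each player's actions. Flat vectors are orthogonal to differences of profiles. Let $\bar M$ be $M^\gamma$ with $v$ subtracted from every entry, and put
\[ Fz=(1-\gamma)^{-1}(\bar M\nu,\,-\bar M^\top\mu),\qquad z^*=(\mu^*,\nu^*). \]
The matrix $F$ is skew-symmetric. A profile $z$ is an equilibrium of $M^\gamma$ exactly when $Fz\le0$.

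The next lemma, proved in Appendix~\ref{app:path}, supplies an approximate trajectory of the noiseless dynamics whose coordinates barely increase. It makes no uniqueness or nondegeneracy assumption.

\begin{lemma}\label{lem:path}
There are a set $S^+\subseteq\{a:(Fz^*)_a=0\}$, a flat vector $\ell$ and, for large $t$, deterministic profiles $y_t$ with support $S^+$ that have the following properties. Put $\kappa_t=\log(y_{t+1}/y_t)$ on $S^+$ and $\kappa_t=0$ elsewhere.
\begin{itemize}
\item[(a)] $\|y_t-z^*\|\preceq t^{-b}$.
\item[(b)] $\|\kappa_t\|=O(1/t)$ and $\max_a\kappa_t(a)\le o(1/t)$.
\item[(c)] On $S^+$ we have $Fy_{t+1}-\lambda_t\kappa_t-\tau_t(\log y_{t+1}-\ell)\preceq t^{-2b}$. Outside $S^+$ we have $Fy_{t+1}\le\tau_t(-\log t-\ell)$.
\end{itemize}
\end{lemma}

\subsection{Asymptotic convergence}

Let $k=1/(2b)\ge2$. Let $m^h(t)$ be the expected payoff of the $t$-th visit of $h$, conditional on the past.

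\paragraph{Induction hypothesis $(IH_h)$.} In SM-MCTS on the subgame at $h$,
\[ \sum_{t\le T}|m^h(t)-v_\gamma^h|^k\preceq1. \]
This holds trivially at leaves.

\begin{proposition}\label{prop:ind}
Suppose that the hypothesis holds at all children of $h$. Then the strategies $z_t=(\mu_t,\nu_t)$ at $h$, before exploration is added, satisfy $\|z_t-z^*\|\preceq t^{-b}$, and $(IH_h)$ holds.
\end{proposition}

\begin{proof}
Write $\pi_t=(p_t,q_t)$, and let $\hat x_t$ contain the estimates of both players.

\medskip\noindent\textbf{Step 1: errors from the children.}
Let $\xi_{ij}(t)$ be the conditional mean of $x_{ij}(t)$ minus $M_{ij}$, and put
\[ \varepsilon_t=t^{-2b}+\Big(\sum_{i,j}p_t(i)q_t(j)|\xi_{ij}(t)|^k\Big)^{1/k}. \]
Each visit uses a new term of the sum in some child's hypothesis, so $\sum_{t\le T}|\xi_{i(t)j(t)}(t)|^k\preceq1$. Apply (P2) to these terms multiplied by $t^{-\delta}$, and then Hölder's inequality. This gives
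\begin{equation}\label{eq:eps}
\sum_{t\le T}\varepsilon_t^k\preceq1,\qquad \sum_{t\le T}\varepsilon_t\preceq T^{1-2b}.
\end{equation}
Jensen's inequality gives $\sum_jq_t(j)|\xi_{ij}(t)|\le p_t(i)^{-2b}\varepsilon_t$, and likewise for player 2. Since $|\gamma_t-\gamma|\le t^{-2b}$, we obtain
\begin{equation}\label{eq:mean}
\mathbf E[\hat x_t\mid\text{past}]=Fz_t+(\text{flat})+e_t,\qquad |e_t(a)|=O\big(\pi_t(a)^{-2b}\varepsilon_t\big).
\end{equation}

\medskip\noindent\textbf{Step 2: distance to the reference path.}
Put $E_t=\KL(y_t,z_t)$ and $H_t=\|\sqrt{z_t}-\sqrt{y_{t+1}}\|_2\le2$. For scalars let $\phi(y,z)=y\log(y/z)-y+z$, with $\phi(0,z)=z$. Then $E_t=\sum_a\phi(y_t(a),z_t(a))$ and $\phi(y,z)\ge(\sqrt y-\sqrt z)^2$. By Lemma~\ref{lem:path}(b),
\begin{equation}\label{eq:hell}
H_t\le\sqrt{E_t}+O(1/t).
\end{equation}

Abbreviate $y=y_{t+1}$ and $z=z_t$. For scalars $c>0$, $c'>0$ and $\kappa$ we have
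\[ \phi(e^\kappa c,c')=e^\kappa\phi(c,c')+\kappa e^\kappa c-(e^\kappa-1)c'\le e^\kappa\phi(c,c')-\kappa(c'-e^\kappa c). \]
Hence Lemma~\ref{lem:path}(b) gives $\KL(y,z)\le(1+o(1/t))E_t-\ip{\kappa_t}{z-y}$.

Apply Lemma~\ref{lem:step} to both players with comparator $y$, and insert \eqref{eq:mean}. Skew-symmetry gives $\ip{z-y}{Fz}=\ip{z-y}{Fy}$, the cancellation familiar from \cite{MPP}. The result is
\begin{equation}\label{eq:energy}
\lambda_{t+1}E_{t+1}\le(1+o(1/t))\lambda_tE_t+J_t+\ip{z-y}{e_t}+\Delta_t+U_t/\lambda_t .
\end{equation}
Here $U_t$ is summed over the players, $\Delta_t=\ip{z-y}{\hat x_t-\mathbf E[\hat x_t\mid\text{past}]}$, and
\[ J_t=\ip{z-y}{Fy-\lambda_t\kappa_t+\tau_t\ell}+\tau_t(\psi(y)-\psi(z)). \]
Let $\tilde y$ equal $y$ on $S^+$ and $1/t$ elsewhere. Lemma~\ref{lem:path}(c) and $\log c\le c-1$ yield
\[
J_t\le t^{-2b+o(1)}H_t+\tau_t\sum_az_a\log(\tilde y_a/z_a)\le t^{-2b+o(1)}H_t+O(\tau_t/t).
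\]

Next, $|z_a-y_a|\le H_t(2\sqrt{z_a}+H_t)$. Using \eqref{eq:adm}, \eqref{eq:mean} and $2b\le1/2$, we get
\begin{align*}
|\ip{z-y}{e_t}|&=O\big((H_t+H_t^2t^{2b\beta})\varepsilon_t\big),\\
\mathrm{Var}(\Delta_t\mid\text{past})&\le2\sum_a\frac{(z_a-y_a)^2}{\pi_t(a)}=O(H_t^2+H_t^4t^\beta).
\end{align*}

\medskip\noindent\textbf{Step 3: improving the exponent.}
Suppose that $H_t\preceq t^{-\alpha}$ for some $0\le\alpha\le b$. This is true for $\alpha=0$. Sum \eqref{eq:energy} and apply the discrete Gronwall inequality, noting that $\prod_{t\le T}(1+o(1/t))\preceq1$. By \eqref{eq:eps}, (P1) and (P3),
\[
\lambda_TE_T\preceq T^{1-2b-\alpha}+T^{1-2b-2\alpha+2b\beta}+T^{1/2-\alpha}+T^{(1+\beta)/2-2\alpha}+T^b .
\]
Since $\alpha\le b\le1/4$, the first term dominates the third and fifth, and the second dominates the fourth. Therefore
\[ E_T\preceq T^{-\alpha-b}+T^{-2\alpha-b(1-2\beta)}. \]
By \eqref{eq:hell} we may replace $\alpha$ by $\min\{(\alpha+b)/2,\ \alpha+b(1-2\beta)/2\}$. As $\beta<1/2$, the iterates of this map tend to $b$. Thus $E_t\preceq t^{-2b}$, and Lemma~\ref{lem:path}(a) gives $\|z_t-z^*\|\preceq t^{-b}$.

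\medskip\noindent\textbf{Step 4: the payoff error.}
Jensen's inequality gives $m^h(t)-v=\mu_t^\top\bar M\nu_t+O(\varepsilon_t)$. Moreover,
\[
\mu_t^\top\bar M\nu_t=(\mu_t-\mu^*)^\top\bar M(\nu_t-\nu^*)+\mu_t^\top\bar M\nu^*+\mu^{*\top}\bar M\nu_t .
\]
The first term is $\preceq t^{-2b}$. The other two involve only coordinates with $(Fz^*)_a<0$. These lie outside $S^+$, so $z_t(a)=\phi(0,z_t(a))\le E_t\preceq t^{-2b}$. Now $(IH_h)$ follows from \eqref{eq:eps} and $2bk=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exploration is guaranteed by (P2). By backward induction, Proposition~\ref{prop:ind} applies at every inner node. This gives the first bound, and (P1) gives the second. Hölder's inequality and $(IH_h)$ give $\sum_{t\le T}|m^h(t)-v^h_\gamma|\preceq T^{1-2b}$, so (P1) gives the third.

The current strategies converge at all nodes, so $m^h(t)\to v^h_\gamma$ at every node. By the martingale strong law, both averages in \eqref{eq:upo} tend to $v_\gamma^{h_{ij}}$.
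\end{proof}

\section{Dependence of the Eventual Error on the Game Depth}\label{sec:depth}

We now consider arbitrary $\epsilon$-HC selection.

\subsection{SM-MCTS: linear dependence}

\begin{theorem}\label{thm:upo}
Run SM-MCTS with an $\epsilon$-HC, $\delta$-UPO algorithm with guaranteed exploration. Then a.s., at every inner node,
\[ \limsup\,\mathrm{gap}^h(\hat\sigma)\le2d_h\epsilon+2(d_h-1)\delta. \]
For $\delta=\epsilon$, the frequencies therefore approach the subgame-perfect $(4D-2)\epsilon$-equilibria. No constant below $D$ can replace $4D-2$.
\end{theorem}

\begin{proof}
First, \eqref{eq:upo} holds along all visits. Indeed, replacing each $x_{ij}(s)$ by its conditional mean changes $\tilde x_{ij}$ by $o(1)$. This mean is constant between consecutive plays of $(i,j)$. So the modified average lies between its values at those two plays, while $g^{h_{ij}}$ changes by $o(1)$.

We compare best responses with the current average payoff rather than with the value. Put $L^h=u^h(br,\hat\sigma_2)-g^h$, which is $0$ at leaves. Up to $o(1)$,
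\begin{align*}
u^h(br,\hat\sigma_2)&=\max_i\sum_j\frac{t_j}t\big(g^{h_{ij}}+L^{h_{ij}}\big)
\le\max_i\sum_j\frac{t_j}t\tilde x_{ij}+\delta+\max_{i,j}L^{h_{ij}}\\
&\le g^h+\epsilon+\delta+\max_{i,j}L^{h_{ij}} .
\end{align*}
The last step is $\epsilon$-Hannan consistency. If $d_h=1$, the term $\delta$ is absent. Hence $\limsup L^h\le d_h\epsilon+(d_h-1)\delta$. The same bound holds for $g^h-u^h(\hat\sigma_1,br)$, and we add the two.

For the last claim, Exp3 of type (C) with $\gamma=\epsilon$ satisfies the assumptions, by Lemma~\ref{lem:step} and Theorem~\ref{thm:main}. Use Corollary~\ref{cor:main} and let $\epsilon\to0$.
\end{proof}

\subsection{SM-MCTS-A: exponential dependence}

\begin{theorem}\label{thm:avg}
\begin{itemize}
\item[(i)] In SM-MCTS-A with any $\epsilon$-HC algorithm with guaranteed exploration, a.s.\ $\limsup\mathrm{gap}^h(\hat\sigma)\le(3^D+2D-1)\epsilon$ at every node.
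\item[(ii)] Let $D\ge2$ and $C<2^{D-3}$. For all small $\epsilon>0$, there are a game of depth $D$ and such an algorithm for which, with probability at least $0.99$, $\hat\sigma$ eventually stays outside the set of $C\epsilon$-equilibria.
\end{itemize}
\end{theorem}

For $D\ge12$, part (ii) rules out the constant $2D(D+1)$ of \cite[Theorem 5.4]{KL}. The proof of their Proposition 5.10 bounds the average \emph{feedback} at $h$ and uses this as a bound on $g^h$, the average \emph{leaf payoff}. These quantities differ. By (i), their conclusion for $\epsilon=0$ remains true. The earlier algorithm of \cite{LKLB}, in which the two averages coincide, is not affected.

\begin{proof}[Proof of (i)]
We show by induction that $\limsup|g^h-v^h|\le e_{d_h}$, where $e_d=(3^d-1)\epsilon/2$. Let $d=d_h$ and $M=(v^{h_{ij}})$, and let $f$ be the average feedback at $h$. We omit terms $o(1)$. Every $x_{ij}(t)$ is within $e_{d-1}$ of $M_{ij}$, so Hannan consistency gives
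\[
f-e_{d-1}-\epsilon\le\min_j(\hat\sigma_1^\top M)_j\le v^h\le\max_i(M\hat\sigma_2)_i\le f+e_{d-1}+\epsilon .
\]
Both $f$ and $g^h=\sum(t_{ij}/t)g^{h_{ij}}$ are within $e_{d-1}$ of $\sum(t_{ij}/t)M_{ij}$. Thus $|g^h-v^h|\le3e_{d-1}+\epsilon=e_d$.

The display also shows that each player's frequencies guarantee $v^h$ in $M$ up to $2(e_{d-1}+\epsilon)=(3^{d-1}+1)\epsilon$. Sum these losses over $d\le D$ and over both players.
\end{proof}

For (ii), we make unplayed actions look bad to both players. The resulting slack in their regrets lets a node double the oscillation of its children.

A \emph{plan} at a node is a family of nondecreasing functions $N_{ij}(t)$ with $N_{ij}(0)=0$ and $\sum N_{ij}(t)=t$. Always selecting the joint action furthest behind its plan keeps all deficits above $-1$. They sum to zero, so they stay bounded. We use this deterministic sequence as the scripts. In the scripted run, $t_{ij}=N_{ij}(t)+o(t)$ a.s. By partial summation, a bounded function $f$ with $f'(t)=O(1/t)$ then sums over the plays of $(i,j)$ to $\int_0^t f\,dN_{ij}+o(t)$.

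Consider matching pennies with payoffs $1/2\pm1/4$. To play it \emph{at rate $\rho$ with surplus $Z$} means to use the plan $\rho t/4+Z(t)$ for each matching pair and $\rho t/4-Z(t)$ for each other pair. This is possible if $Z(0)=0$ and $|Z'|\le\rho/4$. Each player uses heads and tails equally often, and the total payoff is $\rho t/2+Z(t)$.

A \emph{wave} is a smooth $1$-periodic function with mean zero.

\begin{proposition}\label{prop:wave}
Let $d\ge1$ and let $\varphi$ be a wave with $|\varphi|\le2^{d-1}$. For all large $\omega$, every $c>0$ and all small $\epsilon$, there is a game of depth $d$, with value $1/2$ and payoffs in $[1/4,3/4]$ before padding, together with plans, such that in the scripted run of SM-MCTS-A a.s.\ all instances have $\limsup R(t)/t\le\epsilon$ and the root has
\[ g(t)=\tfrac12+\epsilon\varphi(\omega\log ct)+o(1). \]
\end{proposition}

\begin{proof}
For $d=1$, play pennies at rate $1$ with surplus $\epsilon t\varphi(\omega\log ct)$.

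Now assume the claim for $d$. Put $A=2^{d-1}$ and let $|\varphi|\le2A$. Give each player $N$ \emph{labels} and the two sides of a coin. Two coins play pennies. A label against a coin pays the label's owner $1/2+A\epsilon$. Two labels $(i,j)$ lead to a game of depth $d$, specified below. The value is $1/2$.

Play the pennies, and each pair of distinct labels, at rate $\rho=N^{-3}$. Give the remaining rate $m\ge1-1/N$ to the pair $(i,i)$ whenever $\Omega\log t$ lies in the arc $I_i=[(i-1)/N,i/N)$ modulo $1$. Then $N_{ii}(t)=(mt/N)(1+O(N/\Omega))$.

For $i\ne j$, take a wave $\varphi_{ij}$ bounded by $A$ and within $L^1$-distance $N^{-2}$ of $A(\mathbf 1_{I_i}-\mathbf 1_{I_j})$. By induction we can choose the children so that, at the parent's time $t$, the average of child $(i,j)$ is $1/2+a_{ij}(t)+o(1)$, where
\[
a_{ij}(t)=\epsilon\varphi_{ij}(\Omega\log t)\quad(i\ne j),\qquad
a_{ii}(t)=\tfrac\epsilon2\,\varphi\big(\omega\log(cN\,N_{ii}(t)/m)\big).
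\]
Give the pennies the surplus
\[ Z(t)=\epsilon t\varphi(\omega\log ct)-\sum_{i,j}N_{ij}(t)a_{ij}(t), \]
where the sum is over labels. We have $Z'=O(\epsilon)$, so this is possible for small $\epsilon$. It gives the required $g(t)$.

It remains to bound the regrets at the new root. Measure player 1's rewards relative to $1/2$. Write $\approx$ for equality up to $\eta\epsilon+o(1)$, where $\eta$ can be made arbitrarily small by choosing first $N$, then $\omega$, then $\Omega$ large.

Since $a_{ii}(t)\approx\frac\epsilon2\varphi(\omega\log ct)$, we have $Z(t)/t\approx\frac\epsilon2\varphi(\omega\log ct)$. A wave has a bounded antiderivative, so $\int_0^ta_{ii}\,dN_{ii}=O(\epsilon N_{ii}(t)/\omega)$. Pairs of distinct labels have total rate at most $1/N$. Hence
\begin{equation}\label{eq:feedback}
\text{average feedback}\approx\tfrac\epsilon2\varphi(\omega\log ct)\in[-A\epsilon,A\epsilon].
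\end{equation}

For $s$ uniform in $[0,t]$, the law of $\Omega\log s$ modulo $1$ is within $O(1/\Omega)$ of uniform. Since $\varphi_{ij}$ is close to $-A$ on $I_j$, a fixed label $i$ offers player 1 an average reward
\[ \approx\frac1t\sum_{j\ne i}\int_0^ta_{ij}\,dN_{jj}\approx-A\epsilon. \]
Either side of the coin also offers $\approx-A\epsilon$. Since $\varphi_{ij}$ is close to $A$ on $I_i$, each label of player 2 similarly concedes $\approx A\epsilon$, and so does each side of the coin. By \eqref{eq:feedback}, both average regrets are at most $2\eta\epsilon+o(1)$. Take $\eta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}(ii)]
Carry out the induction step above with $d=D-1$ and $\varphi=0$, so that $A=2^{D-2}$. Before padding, add $A\epsilon$ to every leaf below player 1's label $1$ at the root. Regrets in the proper subgames do not change.

At the root, this label has frequency about $1/N$. So the average feedback is still $\approx0$, and player 2's actions still concede $\approx A\epsilon$. No action offers player 1 more than $\approx0$. Thus all limiting regrets are at most $\epsilon$, and Lemma~\ref{lem:script} applies.

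Label $1$ now guarantees $1/2+A\epsilon$. But player 2, by choosing any label and then playing optimally, holds $\hat\sigma_1$ to $\approx1/2$. The gap is therefore at least $(A-\eta)\epsilon-o(1)$. For small $\eta$ this eventually exceeds $2C\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:concl}

SM-MCTS needs neither averaging nor an unverified assumption in order to converge. Exp3 with one learning rate schedule for the whole tree is enough. The table lists the worst-case eventual equilibrium errors. All rows assume guaranteed exploration.

\begin{center}
\begin{tabular}{llll}
Search & Selection & Lower bound & Upper bound\\\hline
SM-MCTS & Exp3, type (V) & $0$ & $0$\\
SM-MCTS & Exp3, type (C) & $1-(1-\gamma)^D$ & $1-(1-\gamma)^D$\\
SM-MCTS & $\epsilon$-HC and $\epsilon$-UPO & $(D-o(1))\epsilon$ & $(4D-2)\epsilon$\\
SM-MCTS-A & $\epsilon$-HC & $(2^{D-3}-o(1))\epsilon$ & $(3^D+2D-1)\epsilon$
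\end{tabular}
\end{center}
Here $o(1)$ refers to $\epsilon\to0$.

\subsection{Open problems and future work}

The experiments of \cite{KL} use Exp3 with a constant learning rate, and regret matching. Our proof relies on the damping supplied by a decreasing learning rate and covers neither. We also do not know whether SM-MCTS always converges for $b>1/4$. Our rates are asymptotic, so explicit finite-time bounds remain open, as do the exact constants in the last two rows of the table.

\appendix

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

We have $\mu_{t+1}\propto\mu_te^{\delta}$, where $\delta=(\hat x_t-\tau_t\log\mu_t)/\lambda_{t+1}\ge0$. Also $\hat x_t=O(t^\beta)$, $-\log\mu_t=O(t^{1+\beta}/\lambda_t)$ and $\tau_t\le t^{-b}$. So $\delta=O(t^{b+\beta-1})$, which gives the bound on $p_{t+1}-p_t$. For large $t$ we have $\delta\le1$, and therefore
\[
\KL(y,\mu_{t+1})-\KL(y,\mu_t)=\log\ip{\mu_t}{e^\delta}-\ip y\delta\le\ip{\mu_t-y}\delta+\ip{\mu_t}{\delta^2}.
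\]
Multiply by $\lambda_{t+1}=\lambda_t+\tau_t$ and use $\KL(y,\mu)-\ip{\mu-y}{\log\mu}=\psi(y)-\psi(\mu)$. This gives the stated inequality with $U_t=2\ip{\mu_t}{\hat x_t^2+\log^2\mu_t}$. Its expectation is bounded because $\mu_t=O(p_t)$.

Let $y$ be a pure action and sum over $t$. By (P3), $\sum_{t\le T}\ip{y-\mu_t}{\hat x_t}\le o(T)$. By (P1), we may replace $\hat x_t$ by $x(t)$, and $\ip{p_t}{x(t)}$ by $x_{i(t)}(t)$, at a total cost of $o(T)$. Finally, $\ip{\mu_t-p_t}{x(t)}\le\gamma_t$. Hence the algorithm is $\gamma$-HC. \qed

\section{Proof of Lemma~\ref{lem:path}}\label{app:path}

Let $S$ be the support of $z^*$, and let $R=\{a\notin S:(Fz^*)_a=0\}$. Entropy has infinite slope at zero, so every equilibrium $z$ is supported in $S$. By complementary slackness, $Fz=0$ on $S$. Strict complementarity \cite{GT} says that some equilibrium $z^\circ$ has, for each $a$, either $z^\circ_a>0$ or $(Fz^\circ)_a<0$. Thus $Fz^\circ<0$ outside $S$.

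Subscripts on $F$ denote submatrices. Put $\mathcal N=\ker F_{SS}=(\operatorname{Im}F_{SS})^\perp$, and extend vectors by zero when needed.

\medskip\noindent\textbf{Step 1: a polytope of multipliers.}
The profile $z^*$ minimizes $\psi$ among the profiles supported in $S$ with $Fz\le0$. The Karush--Kuhn--Tucker conditions and $F^\top=-F$ give a vector $w\ge0$ supported in $S\cup R$ and a flat vector $\ell$ such that
\[ (Fw)_S=g:=\log z_S^*-\ell_S. \]
Hence the set
\[
P=\{x\in\mathbb R_+^R:F_{SR}x\in g+\operatorname{Im}F_{SS}\}
=\{x\in\mathbb R_+^R:\ip{F_{RS}n}x=-\ip ng\ \ \forall n\in\mathcal N\}
\]
is nonempty. Taking $n=z^\circ$ shows that it is bounded.

Let $B\subseteq R$ consist of the coordinates that are positive somewhere on $P$, and set $S^+=S\cup B$. The maximum of $\sum_{a\in R\setminus B}x_a$ on $P$ is $0$. Linear programming duality gives $n^\circ\in\mathcal N$ with $F_{RS}n^\circ\ge\mathbf 1_{R\setminus B}$ and $\ip{F_{RS}n^\circ}x=0$ on $P$. It follows that $F_{BS}n^\circ=0$.

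From now on we view $P$ in $\mathbb R^B$. It equals $(x^0+V)\cap\mathbb R_+^B$, where $x^0$ is strictly positive and $V^\perp=F_{BS}\mathcal N$. On $x^0+V$ choose an affine map $x\mapsto\bar w(x)\in\mathbb R^{S^+}$ with $\bar w(x)_B=x$ and $(F\bar w(x))_S=g$. Put $Q(x)=(F\bar w(x))_B$. Skew-symmetry gives
\begin{equation}\label{eq:skew}
\ip{Q(x)-Q(x')}{x-x'}=0.
\end{equation}
If $B$ is empty, Steps 2 and 3 are vacuous.

\medskip\noindent\textbf{Step 2: entropy maximization on $P$.}
For $\vartheta\in\mathbb R^B$, let $W(\vartheta)$ maximize $\ip{\vartheta+\mathbf 1}x-\psi(x)$ over $P$. The point $x=W(\vartheta)$ is strictly positive and satisfies $\log x-\vartheta\in V^\perp$. By the implicit function theorem, $W$ is smooth.

Let $X=\operatorname{diag}(x)$, and let the columns of $C$ be a basis of $V^\perp$. Differentiating the conditions $x\in x^0+V$ and $\log x-\vartheta\in V^\perp$ shows that the derivative of $\log W$ is
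\[ \Pi_x=I-C(C^\top XC)^{-1}C^\top X. \]
This is the projection onto $X^{-1}V$ along $V^\perp$.

Cramer's rule and the Cauchy--Binet formula give the following known representation \cite{BT}. The matrix $\Pi_x$ is a convex combination of fixed matrices, one for each invertible maximal square submatrix $C_J$, with weights proportional to $\det(C_J)^2\prod_{a\in J}x_a$. Consequently $\Pi_x$ and its derivatives with respect to $\log x$ are uniformly bounded.

We claim that, uniformly over strictly positive $x\in P$,
\begin{equation}\label{eq:log}
\Pi_x\log x=\log x+O(1).
\end{equation}
For each $L\subseteq B$, the projection of $x^0+V$ to $\mathbb R^L$ either contains $0$ or has positive sup-norm distance from it. Choose $u_0>0$ below all these positive distances. For $u\le u_0$, take $L=\{a:x_a<u\}$. Then $x_L$ lies in the projection of $V$. A fixed linear right inverse for each $L$ gives $d^u\in V$ with $d^u_L=-x_L$ and $\|d^u\|=O(u)$.

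Put $d=\int_0^{u_0}d^u\,du/u\in V$. Splitting the integral at $\min(x_a,u_0)$ gives $d_a=x_a(\log x_a+O(1))$. Since $\Pi_x$ is bounded and fixes $X^{-1}d$, this proves \eqref{eq:log}.

\medskip\noindent\textbf{Step 3: a slow trajectory in $P$.}
Treat $t$ as continuous. Put $s=\log\lambda_t$ and $\theta=d\lambda_t/dt=(1-b)t^{-b}$. Primes and $\partial_s$ denote derivatives in $s$, so that $\lambda_t\,d/dt=\theta\,\partial_s$. Also $(\log\theta)'=-\rho$, where $\rho=b/(1-b)$. Solve
\[
\zeta'=x-\zeta,\qquad x=W(\vartheta),\qquad \vartheta=Q(\zeta)+\ell_B-(\log\theta)\mathbf 1,\qquad \zeta(0)=x^0 .
\]
The vector $\zeta$ is a running average of points of $P$. So the solution exists for all $s\ge0$, and $\zeta$ stays strictly positive. In turn, $\vartheta'$, $(\log x)'=\Pi_x\vartheta'$, $x'$, $\zeta''$, $\vartheta''$ and $(\log x)''$ are bounded.

We use a Lyapunov function in the style of \cite{HoHo}, namely $\Lambda=\sum_a(\zeta_a\log(\zeta_a/x_a)-\zeta_a+x_a)\ge0$. Since $x-\zeta=\zeta'\in V$, equation \eqref{eq:skew} gives
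\[
\Lambda'=-\ip{x-\zeta}{\log x-\log\zeta}+\ip{\zeta'}{\vartheta'}\le-c\|\zeta'\|^2+\rho\ip{\mathbf 1}{\zeta'}.
\]
Here $c>0$ because $P$ is bounded. The last term has bounded integrals, so $\int_0^\infty\|\zeta'\|^2<\infty$. As $\zeta''$ is bounded, $\zeta'\to0$.

Thus both $\vartheta'$ and $\vartheta/s$ tend to $\rho\mathbf 1$. Using $\Pi_x\vartheta=\Pi_x\log x$ and \eqref{eq:log}, we conclude that in every coordinate
\begin{equation}\label{eq:growth}
(\log x)'=\Pi_x\vartheta/s+o(1)=(\log x)/s+o(1)\le o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: the path.}
The vector $(1+\partial_s)(\log x-\vartheta)$ lies in $V^\perp$. Write it as $F_{BS}n(s)$ with $n(s)\in\mathcal N$, using a fixed linear right inverse. Then $n=O(s)$ and $n'=O(1)$. For a large constant $L_0$, put
\[ w(s)=\bar w(x(s))+n(s)-L_0s\,n^\circ . \]
Subtract multiples of $(\mu^*,0)$ and $(0,\nu^*)$ so that each player's coordinates of $w$ sum to zero. This changes neither $w_B=x$ nor $Fw$ on $S\cup R$. We have $w=O(s)$ and $w'=O(1)$.

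Since $Q$ is affine, $(1+\partial_s)Q(\zeta)=Q(x)$. Hence, for large $s$,
\begin{equation}\label{eq:Fw}
(Fw)_S=\log z_S^*-\ell_S,\qquad
(Fw)_B=(1+\partial_s)\log(\theta x)-\ell_B,\qquad
(Fw)_{R\setminus B}\le-2s .
\end{equation}

Define $y_t=z^*+\theta w$. For large $t$ this is a profile with support $S^+$, and (a) holds. On $S$ we have $(\log y)'=O(\theta s)$. On $B$ we have $(\log y)'=-\rho+(\log x)'$, which is bounded and, by \eqref{eq:growth}, eventually negative. This proves (b).

For (c), note that $Fy_t=\theta Fw$ on $S\cup R$, and that $\tau_t$ differs from $\theta$ at time $t+1$ by $O(t^{-1-b})$. There are four cases.
\begin{itemize}
\item On $S$, we have $\log y_t=\log z^*+O(\theta s)$ and $\lambda_t\kappa_t=O(\theta^2s)$. By \eqref{eq:Fw}, the error in (c) is $O(\theta^2s)$.
\item On $B$, equation \eqref{eq:Fw} reads $Fy_t=\lambda_t\frac d{dt}\log y_t+\theta(\log y_t-\ell)$. Here $\log y_t=O(\log t)$ and $\frac{d^2}{dt^2}\log y_t=O(t^{-2})$. Passing to differences costs $O(t^{-1-b}\log t)$.
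\item On $R\setminus B$, we have $Fy_t\le-2\theta s\le-\frac32\theta\log t$, which gives the required inequality for large $t$.
\item Outside $S\cup R$, we have $Fy_t\to Fz^*<0$, while $\tau_t\log t\to0$.
\end{itemize}
This proves (c). \qed

\end{document}
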